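\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\mm}{\mathbf m}
\newcommand{\uu}{\mathbf u}

\begin{document}

\title[Large deviations on the scale of interface motion]
{A short proof of the large deviation bounds for Glauber--Kac dynamics on the scale of interface motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Ising spins with Kac interaction and Glauber dynamics on the diffusive scale, where interfaces are sharp and the space-time volume diverges. We give a short proof of the quantitative large deviation bounds of Birmpa, Dirr and Tsagkarogiannis. H\"older's inequality reduces the problem to independent spins in a frozen field. For these, the transition probabilities and the minimal cost are governed by the same relative entropy, uniformly up to magnetization $\pm1$. The upper bound is obtained as originally stated. The lower bound is false for arbitrary open sets of microscopic trajectories. We prove it for the tubes contained in any given event and, with its original infimum, for events determined by the block magnetizations.
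\end{abstract}

\maketitle

\section{Introduction}

A flat interface between the two phases of a ferromagnet stays at rest unless it is driven by a force or carried by a rare fluctuation. For Ising spins with a Kac potential of range $\gamma^{-1}$ and Glauber dynamics, the typical evolution is understood on two scales. As $\gamma\to0$ the magnetization solves a nonlocal equation, and after a further diffusive rescaling with parameter $\e$ the interfaces move by mean curvature \cite{DOPT,KS}. Comets \cite{C} found the cost of deviations on the first scale, for fixed volume and time. Birmpa, Dirr and Tsagkarogiannis \cite[Theorem 3.3]{BDT} carried the estimates to the second scale in one dimension, and the resulting variational problem was solved in \cite{BT}. On that scale the space-time volume is of order $\e^{-3}$, while the cost of displacing an interface is of order one. Every error per unit volume must therefore be $o(\e^3)$.

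Our aim is a short and complete proof of these estimates. From \cite{BDT} we keep the space-time boxes, the idea of freezing the rates in each box, and the union bound over discretized paths. The proof there goes on to separate good from bad time intervals, approximate the numbers of flips by Poisson variables, move profiles away from $\pm1$ by a case analysis, and compare a singular Riemann sum with its integral. Five auxiliary exponents have to be balanced along the way. We replace all these steps by two observations. First, the density of the true law with respect to the frozen one has a small moment of high order, so H\"older's inequality compares the probabilities of \emph{all} events at once. Second, the frozen dynamics needs no approximation. Its transition probabilities are given, up to polynomial factors, by the relative entropy of a $2\times2$ table, and this entropy is \emph{exactly} the minimal cost of the transition. Both observations are two-sided, so the upper and lower bounds come out together.

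One correction to the statement is necessary. The lower bound of \cite{BDT}, whose proof is only indicated there, is asserted for all open sets of microscopic trajectories. In that generality it is false (Remark~\ref{counter}). We prove it for every event when the infimum runs over the tubes contained in the event, and with the original infimum for events that depend only on the coarse-grained path. The upper bound needs no change.

The individual tools are known. Comparing rare events by H\"older's inequality is the R\'enyi divergence method of \cite{ACD,AM}, applied to point processes in \cite{ABDW}. The cost of independent spin flips is studied in \cite{EFHR}, and its Hamilton--Jacobi equation in \cite{KRZ}; we solve this equation by the logarithmic transformation \cite{F}. We also use the method of types \cite{DZ} and the familiar device of mixing a path with a fixed one. For a treatment of Glauber--Kac dynamics in fixed volume by exponential martingales see \cite{BMOST}, and for the sharp interface limit of the cost in higher dimensions see \cite{BBP}. No large deviation principle, and no lemma of \cite{BDT}, is used below.

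\section{The model and preliminary results}

\subsection{The microscopic model}
Fix $\beta,L,T>0$ and exponents
\begin{equation}\label{exponents}
0<3a<b<1,\qquad 0<c<1 .
\end{equation}
These inequalities follow from the requirements imposed in \cite{BDT}. Throughout, $\gamma$ is sufficiently small and $C$ is a constant that may change from line to line. Both $C$ and the threshold for $\gamma$ depend only on $\beta,L,T,a,b,c$ and the interaction $J$. Set
\[
\e=|\ln\gamma|^{-a},\quad \Lambda_\e=[-\e^{-1}L,\e^{-1}L],\quad
\mathcal T_\e=[0,\e^{-2}T],\quad \cS_\gamma=\Lambda_\e\cap\gamma\mathbb Z .
\]
The interaction is a $C^2$ function $J$ supported in $[-1,1]$. To impose Neumann boundary conditions, let $J(x,y)$ be the sum of $J(x-\cdot)$ over $y$ and its mirror images in the two endpoints of $\Lambda_\e$. We only use that $J(x,y)$ is bounded and Lipschitz, uniformly in $\e$, and vanishes for $|x-y|>1$. In a configuration $\sigma\in\{-1,1\}^{\cS_\gamma}$ the spin at $x$ flips at rate $F_{\sigma(x)}(h_\gamma(x,\sigma))$, where
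\[
h_\gamma(x,\sigma)=\gamma\sum_{y\ne x}J(x,y)\sigma(y),\qquad
F_\pm(g)=\frac{e^{\mp\beta g}}{e^{\beta g}+e^{-\beta g}} .
\]
Note that $F_++F_-=1$ and that $F_\pm$ and $\ln F_\pm$ are $2\beta$-Lipschitz.

We fix an arbitrary initial configuration $\sigma_0$ and write $P$ for the law of the process. An \emph{event} is a Borel set of trajectories starting from $\sigma_0$ in the Skorokhod space $D(\mathbb R_+,\{-1,1\}^{\cS_\gamma})$. All estimates are uniform in $\sigma_0$.

\subsection{The mesoscopic scale}
Let $\ell=|\ln\gamma|^{-b}$ and $\tau=\gamma^c$; these are the lengths $|I|$ and $\Delta t$ of \cite{BDT}. We round them by factors $1+o(1)$, so that $\Lambda_\e$ is divided into blocks $B_i$ of length $\ell$, and $\mathcal T_\e$ is divided by the times $t_j=j\tau$, both endpoints included. The block $B_i$ has midpoint $x_i$ and contains $n_i=\ell/\gamma+O(1)$ sites. The number of space-time boxes $B_i\times[t_j,t_{j+1})$ is
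\[
M=2LT\,\e^{-3}/(\ell\tau).
\]
We abbreviate $\omega=\e^{-1}\tau$ and $\delta_*=\tau|\ln\gamma|^{-2}$. Since $b<1$, we have $e^{2/\ell}=\gamma^{-o(1)}$. Hence \eqref{exponents} gives
\begin{equation}\label{scales}
\gamma|\ln\gamma|\le\ell^2\tau,\qquad \gamma\le\omega\le\ell,\qquad
\omega e^{2/\ell}=o(\ell),\qquad \frac1{n_i}<\delta_*\le\frac{\ell\tau}{|\ln\gamma|}.
\end{equation}

For a configuration $\sigma$ or a function $\varphi:\Lambda_\e\to[-1,1]$, let $m_i(\sigma)$ or $m_i(\varphi)$ be the average over $B_i$, and let $m=(m_i)_i$. Put
\[
J*\varphi(x)=\int_{\Lambda_\e}J(x,y)\varphi(y)\,dy,\qquad
G_i(u)=\ell\sum_kJ(x_i,x_k)u_k .
\]
For vectors $u$ with entries in $[-1,1]$, $G_i(u)$ is bounded and Lipschitz in the maximum norm. The regularity and finite range of $J$ give, for $x\in B_i$,
\begin{equation}\label{field}
|h_\gamma(x,\sigma)-G_i(m(\sigma))|\le C\ell,\qquad
|J*\varphi(x)-G_i(m(\varphi))|\le C\ell .
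\end{equation}

\subsection{Properties of the cost functional}
For $u\in[-1,1]$ and $v,p,g\in\mathbb R$, put $r_\pm=\frac{1\pm u}2F_\pm(g)$ and
\[
H(u,p;g)=r_+(e^{-2p}-1)+r_-(e^{2p}-1),\qquad
\cL(u,v;g)=\sup_{p}\{pv-H(u,p;g)\}.
\]
Write $w=\tanh\beta g$ and $R=\sqrt{v^2+(1-u^2)(1-w^2)}$. For $|u|<1$ the maximizer satisfies $e^{2p}=(v+R)/(4r_-)$ and $r_+e^{-2p}+r_-e^{2p}=R/2$, so
\[
\cL(u,v;g)=\frac v2\ln\frac{v+R}{(1-u)(1+w)}+\frac{1-uw-R}{2}.
\]
Since $1+w=e^{\beta g}\sqrt{1-w^2}$, this is the cost density of \cite{C,BDT}. A \emph{profile} is a $C^\infty$ function $\phi:\Lambda_\e\times\mathcal T_\e\to[-1,1]$, and its cost is
\[
I(\phi)=\int_{\mathcal T_\e}\int_{\Lambda_\e}\cL(\phi,\dot\phi;J*\phi)\,dx\,dt\in[0,\infty].
\]

\begin{lemma}\label{lagr}
The function $\cL$ is nonnegative, convex and lower semicontinuous in $(u,v)$, and $\cL(u,0;g)\le1$. Moreover,
\begin{align}
p|v|&\le\cL(u,v;g)+e^{2p}\qquad\text{for all }p\ge0,\label{super}\\
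\cL(u,v;g')&\le\cL(u,v;g)+3\beta|g-g'|(1+|v|).\label{lip}
\end{align}
\end{lemma}

\begin{proof}
The function $H$ is affine in $u$, vanishes at $p=0$, and satisfies $-1\le H\le e^{2|p|}$. This gives everything except \eqref{lip}. For $|u|<1$, differentiation at the maximizer gives
\[
|\partial_g\cL|=|\partial_gH|\le2\beta(R/2+1)\le\beta(|v|+3).
\]
The case $|u|=1$ follows, since $\cL(\kappa u,\kappa v;g)\to\cL(u,v;g)$ as $\kappa\uparrow1$ by convexity and lower semicontinuity.
\end{proof}

\section{Main results}

\begin{defin}
The \emph{skeleton} of a trajectory $\sigma$ is $\mm(\sigma)=(m_i(\sigma_{t_j}))_{i,j}$, and that of a profile is $\mm(\phi)=(m_i(\phi(\cdot,t_j)))_{i,j}$. With $\|\cdot\|$ the maximum norm, the \emph{tube} around $\phi$ is the event
\[
\{\phi\}_\delta=\{\sigma:\|\mm(\sigma)-\mm(\phi)\|<\delta\}.
\]
An event is \emph{coarse-grained} if it is a union of sets of the form $\{\mm=\uu\}$.
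\end{defin}

\begin{defin}
For an event $A$ we define the sets of profiles
\begin{align*}
\cU_\delta(A)&=\{\phi:\ \{\phi\}_\delta\cap A\neq\emptyset\},\\
\cU^\circ_\delta(A)&=\{\phi:\ \{\phi\}_\delta\subset A,\ \ \|m(\phi(\cdot,0))-m(\sigma_0)\|<\delta_*\}.
\end{align*}
\end{defin}

The first set is the one used in \cite{BDT}. The second is its inner counterpart, restricted to profiles that match the initial condition.

\begin{thm}\label{main}
There is a constant $C_1$ with the following property. Let
\[
\delta_\gamma=C_1\ell,\qquad C_\gamma=C_1\ell\e^{-3},
\]
both of which vanish as $\gamma\to0$. Then for all small $\gamma$:
\begin{enumerate}
\item[(i)] for every event $A$, in particular every closed one,
\[
\gamma\ln P(A)\le-\inf_{\phi\in\cU_{\delta_\gamma}(A)}I(\phi)+C_\gamma;
\]
\item[(ii)] for every event $O$, in particular every open one,
\[
\gamma\ln P(O)\ge-\inf_{\phi\in\cU^\circ_{\delta_\gamma}(O)}I(\phi)-C_\gamma .
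\]
\end{enumerate}
\end{thm}

\begin{remark}\label{counter}
Part (i) is \cite[Theorem 3.3(i)]{BDT}. Part (ii) is stated there with $\cU$ in place of $\cU^\circ$, and that statement fails for every choice of $\delta_\gamma>0$ and of the error term. Indeed, fix $\gamma$ and let $O_k$ be the open set of trajectories with more than $k$ jumps in $(0,\tau)$. Pairs of flips can be inserted in $(0,\tau)$ without changing the skeleton, so $\cU_\delta(O_k)$ does not depend on $k$. It contains time-independent profiles, and these have finite cost. But $P(O_k)\to0$ as $k\to\infty$.
\end{remark}

The obstruction is that $O_k$ constrains what the skeleton does not see. For coarse-grained events the original infimum is correct, and the tubes may be arbitrarily thin.

\begin{thm}\label{sharp}
There is a constant $C_0$ such that, for all small $\gamma$, all $0<\delta\le\delta_*$ and every event $A$,
\begin{equation}\label{upper}
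\gamma\ln P(A)\le-(1-C_0\ell)\inf_{\cU_\delta(A)}I+C_0\ell\e^{-3}.
\end{equation}
If $A$ is coarse-grained, then also
\begin{equation}\label{lower}
\gamma\ln P(A)\ge-(1+C_0\ell)\inf_{\cU_\delta(A)}I-C_0\ell\e^{-3}.
\end{equation}
\end{thm}

Thus $\gamma\ln P(A)=-\inf_{\cU_\delta(A)}I+o(1)$ for coarse-grained events of cost $O(\e^{-3})$, and in particular of bounded cost. The event to which \cite{BDT} apply the lower bound, namely that the interface has covered a given distance by the final time, is coarse-grained. Their proof uses the width $\frac12\tau|\ln\gamma|^{-\lambda_0}$, with $\lambda_0$ only required to be large. This width is allowed here once $\lambda_0\ge2$.

\subsection{Strategy of the proof}
For $X,Y\in[0,\infty]$ we write $X\approx Y$ if
\[
X\le(1+C\ell)Y+C\ell\e^{-3}\quad\text{and}\quad Y\le(1+C\ell)X+C\ell\e^{-3}.
\]
Up to the value of $C$, this relation is transitive and passes to infima.

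Fix $0<\delta\le\delta_*$ and the skeleton $\uu=(u_{i,j})$ of some trajectory starting from $\sigma_0$. Let $\cU$ be the set of profiles with $\|\mm(\phi)-\uu\|<\delta$. The \emph{frozen field} is the deterministic function
\[
\bar g(x,t)=g_{i,j}:=G_i(u_{\cdot,j})\qquad\text{on }B_i\times[t_j,t_{j+1}).
\]
Let $\bar P$ be the law of independent spins that start from $\sigma_0$ and flip at rates $F_{\sigma(x)}(\bar g(x,t))$, and let
\[
\bar I(\phi)=\int_{\mathcal T_\e}\int_{\Lambda_\e}\cL(\phi,\dot\phi;\bar g)\,dx\,dt .
\]
We prove, with constants independent of $\uu$ and $\delta$, that
\begin{equation}\label{chain}
-\gamma\ln P(\mm=\uu)\ \approx\ -\gamma\ln\bar P(\mm=\uu)\ \approx\ \inf_{\cU}\bar I\ \approx\ \inf_{\cU}I .
\end{equation}
The two outer relations are proved in Section~\ref{freeze}. The middle one concerns a single box at a time, which is the subject of Section~\ref{box}. In Section~\ref{derivation} we sum over boxes and deduce both theorems.

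\section{Freezing the field has a negligible effect}\label{freeze}

If the magnetization has total variation $X$ during a time step, the field stays within $C\min(1,\ell+X)$ of the frozen one. For the process and for the cost alike, this produces an error bounded by a constant times
\begin{equation}\label{error}
(X+\omega)\min(1,\ell+X)\le2\cE(X),\qquad
\cE(X):=\ell(X+\omega)+X\mathbf 1_{\{X>\ell\}}.
\end{equation}
The inequality holds because $\omega\le\ell$.

\subsection{The process}

\begin{lemma}\label{micro}
We have $-\gamma\ln P(\mm=\uu)\approx-\gamma\ln\bar P(\mm=\uu)$.
\end{lemma}

\begin{proof}
Fix $j$ and a configuration $\sigma$ with $m(\sigma)=u_{\cdot,j}$. Let $Q$ and $\bar Q$ be the laws on $[t_j,t_{j+1}]$ of the true and the frozen dynamics started from $\sigma$, and let $N$ be the number of flips. By \eqref{field}, the two fields differ by at most $C\min(1,\ell+\gamma N)$ throughout the step.

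By the likelihood formula for jump processes \cite[Appendix 1]{KL}, $\ln(dQ/d\bar Q)$ is the sum over flips of the logarithm of the ratio of the two rates, minus the time integral of the difference of the total rates. Since $|\cS_\gamma|\tau\le C\omega/\gamma$, \eqref{error} gives
\[
\Big|\ln\frac{dQ}{d\bar Q}\Big|\le\frac C\gamma\,\cE(\gamma N)=\theta W,\qquad
\theta:=C\ell,\quad W:=\frac\omega\gamma+N+\frac N\ell\mathbf 1_{\{\gamma N>\ell\}} .
\]
All flip rates are at most $1$. So under either law $N$ is dominated by a Poisson variable of mean $C\omega/\gamma$, and $Ee^{\lambda N}\le\exp(C\omega e^\lambda/\gamma)$ for $\lambda\ge0$. Now
\[
e^W\le e^{\omega/\gamma}\big(e^N+e^{(2+1/\ell)N-\ell/\gamma}\big),
\]
and the last term in the bracket has expectation at most $1$, because $\omega e^{1/\ell}=o(\ell)$. As $\omega\ge\gamma$, we get $Ee^W\le e^{C\omega/\gamma}$ under either law. H\"older's inequality with exponents $1/(1-\theta)$ and $1/\theta$ yields, for every measurable set $B$,
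\[
Q(B)\le\bar Q(B)^{1-\theta}e^{C\ell\omega/\gamma},\qquad
\bar Q(B)\le Q(B)^{1-\theta}e^{C\ell\omega/\gamma}.
\]
Take $B=\{m(\sigma_{t_{j+1}})=u_{\cdot,j+1}\}$. Then $\bar Q(B)$ depends on $\sigma$ only through $u_{\cdot,j}$. By the Markov property we may multiply these bounds over the $\e^{-2}T/\tau$ time steps. The lemma follows, since $\omega\,\e^{-2}T/\tau=T\e^{-3}$.
\end{proof}

\subsection{The cost}

\begin{lemma}\label{macro}
For every $\phi\in\cU$ we have $I(\phi)\approx\bar I(\phi)$.
\end{lemma}

\begin{proof}
Let $X_j$ be the integral of $|\dot\phi|$ over the strip $\Lambda_\e\times[t_j,t_{j+1})$. By \eqref{field} and $\delta\le\ell$, on this strip $|J*\phi-\bar g|\le C\min(1,\ell+X_j)$. By \eqref{lip} and \eqref{error}, each of the two costs of the strip is at most the other plus $C\cE(X_j)$.

Let $A_j$ be the smaller of the two costs. Integrating \eqref{super} with $p=1$ and with $p=1/\ell$, and using \eqref{scales}, we find
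\[
X_j\le A_j+C\omega,\qquad X_j\le\ell A_j+C\ell\omega e^{2/\ell}\le\ell A_j+\ell/2 .
\]
By the second bound, $X_j>\ell$ implies $X_j\le2\ell A_j$. Hence $\cE(X_j)\le C\ell(A_j+\omega)$, and we sum over $j$.
\end{proof}

\section{Independent spins in a constant field}\label{box}

Let $g$ be one of the values $g_{i,j}$, and let $q(s,s')$, $s,s'\in\{-1,1\}$, be the transition matrix over time $\tau$ of one spin with flip rates $F_\pm(g)$. Since $q(s,-s)=F_s(g)(1-e^{-\tau})$ and $g$ is bounded, all entries are at least $\gamma$.

For $u,u'\in[-1,1]$, let $\Pi(u,u')$ be the set of probability laws $\pi$ on $\{-1,1\}^2$ whose marginals have means $u$ and $u'$. With $\pi_1(s)=\frac{1+su}2$ the first marginal, define
\[
D(\pi)=\sum_{s,s'}\pi(s,s')\ln\frac{\pi(s,s')}{\pi_1(s)q(s,s')}\ge0,\qquad
K_g(u,u')=\min_{\pi\in\Pi(u,u')}D(\pi).
\]
This function governs both the transition probabilities and the minimal cost.

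\begin{lemma}\label{types}
\begin{enumerate}
\item[(a)] If $|u-\tilde u|$ and $|u'-\tilde u'|$ are at most $\eta\le1/4$, then
\[
|K_g(u,u')-K_g(\tilde u,\tilde u')|\le C\eta\ln\frac1{\gamma\eta}.
\]
\item[(b)] Let $4\le n\le1/\gamma$ and $u,u'\in\{-1,-1+\frac2n,\dots,1\}$. Let $q_n(u,u')$ be the probability that $n$ independent spins pass from magnetization $u$ to magnetization $u'$ in time $\tau$. Then
\[
|\ln q_n(u,u')+nK_g(u,u')|\le C|\ln\gamma| .
\]
\end{enumerate}
\end{lemma}

This is an elementary estimate for binomial distributions, proved in Appendix~\ref{app}. It holds up to and including magnetization $\pm1$.

\begin{lemma}\label{HJ}
Every $C^1$ path $\psi:[0,\tau]\to[-1,1]$ satisfies
\begin{equation}\label{action}
K_g(\psi(0),\psi(\tau))\le\int_0^\tau\cL(\psi,\dot\psi;g)\,dt .
\end{equation}
For any $u,u'\in(-1,1)$, equality holds for some smooth path in $(-1,1)$ from $u$ to $u'$.
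\end{lemma}

\begin{proof}
For $\lambda\in\mathbb R$ and a single spin $s_t$, let $z_s(t)=E[e^{\lambda s_\tau}\mid s_t=s]$, and put
\[
U_\lambda(t,u)=\frac{1+u}2\ln z_+(t)+\frac{1-u}2\ln z_-(t),\qquad
p(t)=\frac12\ln\frac{z_+(t)}{z_-(t)} .
\]
Then $U_\lambda(\tau,u)=\lambda u$ and $\partial_uU_\lambda=p$. The backward equation $\dot z_s=F_s(g)(z_s-z_{-s})$ gives $\partial_tU_\lambda=-H(u,p;g)$. Integrating $\frac d{dt}U_\lambda(t,\psi(t))$, we obtain
\begin{equation}\label{calib}
\lambda\psi(\tau)-U_\lambda(0,\psi(0))=\int_0^\tau\big[p\dot\psi-H(\psi,p;g)\big]dt
\le\int_0^\tau\cL(\psi,\dot\psi;g)\,dt .
\end{equation}

Now let $|u|\le1$ and $|u'|<1$. The law $\pi_\lambda(s,s')=\pi_1(s)q(s,s')e^{\lambda s'}/z_s(0)$ has first marginal $\pi_1$. Its second marginal has mean $\partial_\lambda U_\lambda(0,u)$, which tends to $\pm1$ as $\lambda\to\pm\infty$. Choose $\lambda$ so that this mean is $u'$. For $\pi\in\Pi(u,u')$,
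\[
D(\pi)=\sum\pi\ln\frac{\pi}{\pi_\lambda}+\lambda u'-U_\lambda(0,u).
\]
The sum is nonnegative and vanishes at $\pi_\lambda$, so $K_g(u,u')=\lambda u'-U_\lambda(0,u)$. With \eqref{calib}, this proves \eqref{action} when $|\psi(\tau)|<1$. For a general path, apply this case to $\kappa\psi$ and let $\kappa\uparrow1$, using Lemma~\ref{types}(a) and $\cL(\kappa\psi,\kappa\dot\psi;g)\le\cL(\psi,\dot\psi;g)+1-\kappa$.

Finally, let $|u|,|u'|<1$, take the same $\lambda$, and solve the linear equation
\[
\dot\psi=\partial_pH(\psi,p;g)=(1-\psi)F_-(g)e^{2p}-(1+\psi)F_+(g)e^{-2p},\qquad\psi(0)=u .
\]
The solution is smooth, stays in $(-1,1)$, and gives equality in \eqref{calib}. Since \eqref{calib} also holds for every other value of the parameter, $\lambda$ maximizes $\mu\mapsto\mu\psi(\tau)-U_\mu(0,u)$. Hence $\psi(\tau)=\partial_\lambda U_\lambda(0,u)=u'$, and equality holds in \eqref{action}.
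\end{proof}

\section{Derivation of the cost functional}\label{derivation}

\begin{lemma}\label{middle}
We have $-\gamma\ln\bar P(\mm=\uu)\approx\inf_\cU\bar I$.
\end{lemma}

\begin{proof}
We compare both sides with
\[
S=\ell\sum_{i,j}K_{g_{i,j}}(u_{i,j},u_{i,j+1}),
\]
the sum running over the $M$ boxes. The probability $\bar P(\mm=\uu)$ is the product over boxes of the probabilities $q_{n_i}(u_{i,j},u_{i,j+1})$ in the fields $g_{i,j}$. By \eqref{scales}, $\gamma n_i=\ell(1+O(\ell))$ and $M\gamma|\ln\gamma|\le C\ell\e^{-3}$. So Lemma~\ref{types}(b) gives $-\gamma\ln\bar P(\mm=\uu)\approx S$.

Let $\phi\in\cU$. In each box apply Jensen's inequality in $x$, then \eqref{action} to the block average of $\phi$, and then Lemma~\ref{types}(a) with $\eta=\delta_*$. This gives
\[
\bar I(\phi)\ge S-CM\ell\delta_*|\ln\gamma|\ge S-C\ell\e^{-3}.
\]

Conversely, let $1-\delta<\kappa<1$. In each box take the optimal path of Lemma~\ref{HJ} from $\kappa u_{i,j}$ to $\kappa u_{i,j+1}$. These paths form a function that is constant in $x$ on each block, is Lipschitz in $t$, and takes values in a compact subset of $(-1,1)$. Extend it to $\mathbb R^2$ by its value at the nearest point of the domain, and mollify. As the mollification radius tends to $0$, with $\gamma$ and $\kappa$ fixed, the skeletons converge to $\kappa\uu$, and the functions and their time derivatives converge boundedly almost everywhere. Since $\cL$ is continuous for $|u|<1$, dominated convergence gives
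\[
\inf_\cU\bar I\le\ell\sum_{i,j}K_{g_{i,j}}(\kappa u_{i,j},\kappa u_{i,j+1}).
\]
Letting $\kappa\uparrow1$ and using Lemma~\ref{types}(a), we get $\inf_\cU\bar I\le S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Lemmas~\ref{micro}, \ref{middle} and \ref{macro} prove \eqref{chain}. The set $\cU_\delta(A)$ is the union of the sets $\cU$ over the skeletons $\uu$ of the trajectories in $A$. There are at most $\gamma^{-M}$ skeletons, and $M\gamma|\ln\gamma|\le C\ell\e^{-3}$, so a union bound gives \eqref{upper}. If $A$ is coarse-grained, it contains $\{\mm=\uu\}$ for each of these skeletons, and the best one gives \eqref{lower}.
\end{proof}

It remains to remove the factors $1\pm C_0\ell$. We absorb them by damping the motion of the profile slightly.

\begin{lemma}\label{damp}
For a profile $\phi$ and $0<\theta<1$, let $\phi^\theta=(1-\theta)\phi+\theta\phi(\cdot,0)$. Then $|\phi^\theta-\phi|\le2\theta$ and
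\[
I(\phi^\theta)\le(1-\theta/2)I(\phi)+C\theta\e^{-3}.
\]
\end{lemma}

\begin{proof}
The first claim is clear, and it gives $|J*\phi^\theta-J*\phi|\le C\theta$. By \eqref{lip}, convexity and $\cL(u,0;g)\le1$,
\[
\cL(\phi^\theta,\dot\phi^\theta;J*\phi^\theta)\le(1-\theta)\cL(\phi,\dot\phi;J*\phi)+C\theta(1+|\dot\phi|).
\]
With this value of $C$, \eqref{super} for $p=2C$ gives $C|\dot\phi|\le\frac12\cL(\phi,\dot\phi;J*\phi)+e^{4C}$. Substitute and integrate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\theta=4C_0\ell$ and $C_1\ge8C_0+1$, so that $\delta_\gamma\ge\delta_*+2\theta$.

(i) If $\phi\in\cU_{\delta_*}(A)$, then $\phi^\theta\in\cU_{\delta_\gamma}(A)$. By Lemma~\ref{damp} and \eqref{upper},
\[
\inf_{\cU_{\delta_\gamma}(A)}I\le(1-2C_0\ell)\inf_{\cU_{\delta_*}(A)}I+C\ell\e^{-3}\le-\gamma\ln P(A)+C\ell\e^{-3}.
\]

(ii) Let $\phi\in\cU^\circ_{\delta_\gamma}(O)$. The coarse-grained event $A=\{\phi^\theta\}_{\delta_*}$ is contained in $\{\phi\}_{\delta_\gamma}\subset O$. It is not empty: at time $0$ we have $\phi^\theta=\phi$, and at later times each block average is within $1/n_i<\delta_*$ of an attainable magnetization. Hence $\phi^\theta\in\cU_{\delta_*}(A)$, and \eqref{lower} and Lemma~\ref{damp} give
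\[
\gamma\ln P(O)\ge-(1+C_0\ell)I(\phi^\theta)-C_0\ell\e^{-3}\ge-I(\phi)-C\ell\e^{-3}.
\]
The constants $C$ do not depend on $C_1$, so both claims hold once $C_1$ is large enough.
\end{proof}

\appendix

\section{Properties of the binomial distribution}\label{app}

\begin{proof}[Proof of Lemma~\ref{types}]
For $x,y\in[0,1]$ with $|x-y|\le\eta\le1/4$ we have $|x\ln x-y\ln y|\le\eta\ln(1/\eta)$. Since $q\ge\gamma$, it follows that
\begin{equation}\label{modulus}
|D(\pi)-D(\tilde\pi)|\le C\eta\ln\frac1{\gamma\eta}\qquad\text{if }\max|\pi-\tilde\pi|\le\eta .
\end{equation}
The set $\Pi(u,u')$ is the segment
\[
\pi(s,s')=\tfrac14(1+su+s'u'+ss'\rho),\qquad |u+u'|-1\le\rho\le1-|u-u'| .
\]

(a) Changing $u$ and $u'$ by at most $\eta$ moves the endpoints of the range of $\rho$ by at most $2\eta$. So every element of either segment is within $\eta$, entrywise, of an element of the other, and \eqref{modulus} applies.

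(b) Call $\pi$ a \emph{type} if its entries are multiples of $1/n$. At each endpoint of $\Pi(u,u')$ one entry vanishes, so both endpoints are types. Thus $\Pi(u,u')$ contains at most $n+1$ types, and each of its elements is within $1/n$ of one of them. By \eqref{modulus}, the minimum of $nD$ over these types differs from $nK_g(u,u')$ by at most $C|\ln\gamma|$.

We use the standard bound \cite[Section 2.1.1]{DZ}
\[
\frac{e^{-kd}}{k+1}\le\binom kl x^l(1-x)^{k-l}\le e^{-kd},
\]
where $d$ is the relative entropy of the Bernoulli law with parameter $l/k$ with respect to that with parameter $x$. Apply it separately to the spins that start at $+1$ and to those that start at $-1$. It shows that the empirical law of the $n$ pairs (initial spin, final spin) equals a given type $\pi\in\Pi(u,u')$ with probability between $(n+1)^{-2}e^{-nD(\pi)}$ and $e^{-nD(\pi)}$. Summing over the types proves (b).
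\end{proof}

\end{document}
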